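\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\act}{\mathfrak a}
\newcommand{\op}{\operatorname}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Closed exact Lagrangians as modules]{Closed exact Lagrangians as modules over the Chekanov-Eliashberg algebra: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chantraine, Dimitroglou Rizell and Ghiggini showed that closed exact Lagrangians in a Weinstein manifold determine finite dimensional modules over the Chekanov-Eliashberg algebra of the attaching spheres, and that derived morphisms between these modules compute Floer cohomology. We give a short proof which does not use the surgery formula, generation by cocores, or immersed Lagrangians. The module comes from the Floer complex with the cores. After an isotopy whose Hofer length is bounded in advance, the comparison with Floer cohomology reduces to counting a constant triangle and a piece of a trivial strip.
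\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a Weinstein domain of dimension $2n$, presented as a subcritical domain $W^{sc}$ with critical handles attached along a Legendrian link $\bS\subset\partial W^{sc}$. The attaching spheres are the connected components $S_\sigma$ of $\bS$, so $n\ge2$. We write $C_\sigma$ and $D_\sigma$ for the corresponding core and cocore. Let $\F$ be a field of characteristic two, and let $\A$ be the Chekanov-Eliashberg algebra of $\bS$ over the ring of idempotents $\kk=\bigoplus_\sigma\F\sigma$. Our purpose is to give a short proof of the following theorem of Chantraine, Dimitroglou Rizell and Ghiggini \cite[Theorem 1.2]{CDG}.

\begin{thm}\label{main}
One can assign a left dg $\A$-module $V_L$ to each closed exact Lagrangian $L\subset W$ transverse to the cocores, in such a way that:
\begin{enumerate}
\item $\dim_\F\sigma V_L=|L\cap D_\sigma|$ for every $\sigma$;
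\item if $L$ is oriented, the Euler characteristic of $\sigma V_L$ is the intersection number $L\bullet D_\sigma$;
\item $HF^*(L_0,L_1)\cong H^*\op{Rhom}_\A(V_{L_0},V_{L_1})$ for any two such Lagrangians.
\end{enumerate}
\end{thm}

Ekholm and Lekili \cite{EL} had treated Lagrangians that meet each cocore at most once. We know of two proofs of the general case. The one carried out in \cite{CDG} deforms $L$ into an immersed filling capped by parallel cores. It develops Floer theory for immersed cobordisms, computes the algebra of the cap by flow trees and by degenerating parallel copies, and uses the vanishing of wrapped Floer cohomology in $W^{sc}$. The other, outlined in the introduction of \cite{CDG}, combines two substantial theorems: generation of the wrapped Fukaya category by the cocores \cite{CDGG2,GPS}, and the surgery formula \cite{BEE,E1,EL}. The latter requires a description of the Reeb dynamics after surgery and an inductive construction of a holomorphic disc for every word of chords; see \cite{E2}. None of these ingredients is used below.

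Our strategy is as follows. The skeleton of $W^{sc}$ has dimension less than $n$, so a generic $L$ misses it and lies in the completed cobordism formed by the critical handles. There it has a Floer complex $P_L$ with the cores, in which negative punctures are recorded as coefficients in $\A$. Triangles define a chain map
$$\Phi\colon CF(K,L)\to\hom_\A(P_K,P_L).$$
We show that $\Phi$ is a quasi-isomorphism when $K$ is closed and when $K$ is a cocore. The first case gives (3). The second says that $\sigma P_L\simeq CF(D_\sigma,L)$, and a few lines of algebra then give (1) and (2).

To study $\Phi$ we shrink $L$ by the Liouville flow until, outside $W^{sc}$, it consists of one sheet near a core for each intersection point $v$ with a cocore. We then wrap it backwards along the Reeb flow in a thin collar of $\partial W^{sc}$. Below any prescribed action, $P_L$ now has a generator $e_v$ for each sheet, and a generator $\hat a_v$ for each Reeb chord $a$ ending at that sheet. The leading terms $\hat a_v\mapsto a\,e_v$ cancel everything except the $e_v$, because a nonempty word has a last letter. What remains of the morphism complex is matched with $CF(K,L)$ by constant triangles. No other curves need to be known. The isotopy shifts action by an amount independent of the wrapping, so a computation in a bounded action range is enough.

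Several ideas are borrowed. The shrinking into sheets is used in \cite{CDG}, and the generators $e_v,\hat a_v$ are those of the short resolution \cite{Ke,CDG}. The map $\Phi$ is modelled on the surgery map \cite{BEE,EL} and on the loop space constructions of Barraud and Cornea \cite{BC} and Abouzaid \cite{Ab}. For Floer theory with a concave end see \cite{CDGG1,DS}. Lemma \ref{estimate} is a variant of the integrated maximum principle \cite{AS}, and similar action barriers appear in \cite{CO,DS,CDG}. The device of moving a minimum to the end of a chord, so that a disc lies in a trivial strip, is taken from \cite[Appendix C]{CDG}. So is the splitting used to check its regularity, which goes back to \cite{DR}. Like both earlier proofs, ours takes as given the analytic foundations for anchored discs, which are needed to define $\A$. They are listed in Remark \ref{foundations}.

Section \ref{s:algebra} contains the algebra we need, and Section \ref{s:floer} defines $P_L$ and $\Phi$. Section \ref{s:estimate} proves the action estimate, and Section \ref{s:geometry} constructs the isotopy. The cancellation is carried out in Section \ref{s:cancel} and the theorem is deduced in Section \ref{s:proof}. The two discs are counted in Appendix \ref{s:counts}.

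\section{Modules over semi-projective algebras}\label{s:algebra}

Here we use only that $\A$ is the tensor algebra over $\kk$ on generators $a_1,a_2,\dots$, each lying in some $\sigma\A\sigma'$, and that $\partial a_j$ involves only $a_1,\dots,a_{j-1}$. The next lemma is a standard consequence of cofibrancy (compare \cite{To}).

\begin{lemma}\label{transfer}
Let $P$ be a dg $\A$-module, $V$ a complex of $\kk$-modules, and $i\colon V\to P$ a $\kk$-linear quasi-isomorphism. Then the complex $V$ carries a dg $\A$-module structure for which it is isomorphic to $P$ in the derived category.
\end{lemma}

\begin{proof}
Let $(N,d)$ be the cone of $i$. It contains $P$, and each $\sigma N$ is contractible. We extend the action of $\A$ from $P$ to $N$, one generator at a time.

Let $a\in\sigma\A\sigma'$ be the next generator. Then $\partial a$ already acts, as a chain map $\sigma'N\to\sigma N$. Extend the action of $a$ on $P$ to any linear map $\tilde a\colon\sigma'N\to\sigma N$ of the same degree. The map $[d,\tilde a]+\partial a$ vanishes on $\sigma'P$, so it is a cycle in the acyclic complex $\hom(\sigma'N/\sigma'P,\sigma N)$. Write it as $[d,\eta]$ with $\eta$ in that complex, and let $a$ act by $\tilde a+\eta$.

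We obtain an exact sequence of dg modules $0\to P\to N\to V[1]\to0$ with $N$ acyclic. Its connecting morphism is the required isomorphism.
\end{proof}

\section{Floer complexes over the Chekanov-Eliashberg algebra}\label{s:floer}

Let $(\widehat W,\lambda)$ be the completion of $W$, and let $\psi_t$ be the Liouville flow at time $\log t$, so that $\psi_t^*\lambda=t\lambda$. Put $(Y,\alpha)=\partial W^{sc}$, with Reeb field $R$ and Reeb flow $\varphi^r$. Let $X\subset\widehat W$ be the complement of the skeleton of $W^{sc}$. From now on cores and cocores are completed in $X$, and their unions are denoted by $\bC$ and $\bD$. The Liouville flow identifies
$$X\setminus\bD=(0,\infty)\times Y,\qquad\lambda=s\alpha,\qquad\bC\setminus\bD=(0,\infty)\times\bS,$$
where $s$ is the first coordinate. We set $s=\infty$ on $\bD$. Weinstein's model for the handle gives coordinates $(q,p)\in\R^n\times\R^n$ on a neighbourhood $U_\sigma=\{|p||q|^2<\text{const}\}$ of $C_\sigma=\{p=0\}$ and $D_\sigma=\{q=0\}$, in which
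\begin{equation}\label{model}
\begin{gathered}
\lambda=-2p\cdot dq-q\cdot dp,\qquad\psi_t(q,p)=(q/t,t^2p),\\
s=1/|q|,\qquad R=-s^3\,q\cdot\partial_p.
\end{gathered}
\end{equation}

A \emph{word} is a sequence of Reeb chords of $\bS$, each starting on the component where the previous one ends. There is an empty word $\sigma$ for each component. Words form a basis of $\A$, and we write $\ell(w)$ for the total length of the chords in $w$. The differential of $\A$ counts rigid discs in the symplectisation of $Y$ for a cylindrical almost complex structure $J_0$, and it strictly decreases $\ell$.

A \emph{potential} of an exact Lagrangian $L$ is a function $h_L$ with $\lambda|_L=-dh_L$. On $\bC$ and $\bD$ we take the potential zero. An intersection point $z$ of an ordered pair $(K,L)$ has \emph{action} $\act(z)=h_L(z)-h_K(z)$.

A \emph{polygon} is a holomorphic strip or triangle in $X$. One corner is the output and the others are inputs. The sides are listed counterclockwise, starting from the output. Only the first side may lie on $\bC$. It may then carry negative punctures at Reeb chords, which form a word when read towards the output. Our almost complex structures are compatible with $d\lambda$, of contact type at the positive end, and equal to $J_0$ on $\{s\le1\}$. Elsewhere they may depend on the point of the domain. Every polygon that we count has its corners in $\{s>1\}$, so regularity is achieved by perturbing there.

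\begin{rem}\label{foundations}
As in \cite[Remark 4.1]{CDG}, discs are \emph{anchored}: they may have interior negative punctures at closed Reeb orbits, capped by planes in the completion of $W^{sc}$. We use the following foundational facts without reproving them; see \cite{BEHWZ,BEE,E1,EL}.
\begin{enumerate}
\item[(a)] For generic data, possibly depending on a parameter, moduli spaces of bounded energy are finite in dimension zero. In dimension one they are compactified by the once-broken configurations.
\item[(b)] For Lagrangians in $\{s>1\}$, anchored strips in $X$ compute Floer cohomology in $\widehat W$. This is neck-stretching along $Y$.
\item[(c)] The algebras defined by two choices of contact form and of $J_0$ are related by quasi-isomorphisms over $\kk$.
\end{enumerate}
\end{rem}

Restriction along a quasi-isomorphism changes neither the underlying complex of a module nor $H^*\op{Rhom}$. By (c) we may therefore choose $\alpha$ so that \eqref{model} holds, and perturb it generically away from $\bS$. Then chords are nondegenerate, they do not lie on closed orbits, and only finitely many words have length below a given bound. The lengths of distinct chords can be varied independently, so we may also assume that
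\begin{equation}\label{G1}
\text{no chord has the same length as a word other than itself.}
\end{equation}

Let $L\subset X$ be a closed exact Lagrangian, and let $K$ be another one or a cocore. Suppose that $\bC$, $K$ and $L$ are pairwise transverse. Besides the usual Floer complex $CF(K,L)$ we have the left $\A$-module
$$P_L=\bigoplus_\sigma\bigoplus_{y\in C_\sigma\cap L}\A\sigma\,y,\qquad\partial y=\sum_{w,y'}\#\mathcal M(y;w,y')\,wy'.$$
Here $\mathcal M(y;w,y')$ consists of the rigid strips with sides $(\bC,L)$, input $y$, word $w$ and output $y'$, and $\partial$ is extended by the Leibniz rule. The module $P_K$ is defined in the same way. Put $M(K,L)=\hom_\A(P_K,P_L)$ and define
$$\Phi\colon CF(K,L)\to M(K,L),\qquad\Phi(z)(x)=\sum_{w,y}\#\mathcal M(x,z;w,y)\,wy,$$
by counting rigid triangles with sides $(\bC,K,L)$ and inputs $x,z$.

We define continuation maps by letting the last side move \cite[Section 8]{Se}. Let $\iota_t$ be an exact isotopy of $L$ in $X$, with potentials $h_t$. On its trace, $\iota^*\lambda=-dh+g_t\,dt$ for some functions $g_t$. We call $\int\max|g_t|\,|dt|$ the \emph{cost} of the isotopy. For a polygon $u$, let $I(u)$ be the sum of the actions of its inputs, plus the cost if the last side moves. Negative punctures lie at $s=0$, so they do not contribute to Stokes' formula for $\lambda$. Thus, if $y$ is the output,
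\begin{equation}\label{stokes}
0\le\op{area}(u)\le I(u)-\act(y),
\end{equation}
with equality on the right when no side moves.

\begin{lemma}\label{package}
$P_L$ is a dg module and $\Phi$ is a chain map. Strips with a moving last side define chain maps on $CF(K,\cdot)$ and dg module maps on $P_{(\cdot)}$. These commute with $\Phi$ up to a homotopy that counts triangles of the same cost. The composite of the maps for an isotopy and its reverse is homotopic to the identity, by a count of strips of at most twice the cost.
\end{lemma}

\begin{proof}
All sides not on $\bC$ stay in some region $\{s>s_1\}$ with $0<s_1<1$. The area below the level $s_1$ is at least $s_1$ times the total length of the negative asymptotics. So \eqref{stokes} bounds the energy, and all sums are finite.

By exactness, a component in $X$ without corners has zero area, so there are no bubbles. An arc along which a polygon breaks at a Reeb chord has both ends on the first side, so it cuts off a disc without corners. This disc therefore lies in the lower levels, and it contributes to the differential of the word. The only other degeneration is the breaking off of a strip at a corner. The identities now follow, as in ordinary Floer theory, by counting the ends of one-dimensional moduli spaces. For the last one, use the isotopies that go part of the way and return.
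\end{proof}

By \eqref{stokes}, the action of the generators gives a finite filtration of $P_K$ whose quotients are sums of shifts of the modules $\A\sigma$. Consequently
\begin{equation}\label{rhom}
H^*M(K,L)=H^*\op{Rhom}_\A(P_K,P_L).
\end{equation}
In particular $P_{D_\sigma}=\A\sigma$, and $M(D_\sigma,L)=\sigma P_L$.

Everything is graded cohomologically, in whichever cyclic group the Maslov classes allow. We grade the cores so that the points $C_\sigma\cap D_\sigma$ have degree zero. For oriented $L$ there is always a $\Z/2$-grading. We normalise that of $D_\sigma$ so that a generator of $CF(D_\sigma,L)$ is even exactly when it counts positively in $L\bullet D_\sigma$.

\section{An action estimate}\label{s:estimate}

Inequality \eqref{stokes} gives no weight to the word of a polygon. The next lemma gives it its full length, even when the last side passes far below $Y$.

\begin{lemma}\label{estimate}
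Let $u$ be a polygon with first side on $\bC$, word $w$ and output $y$. Suppose that its middle side, if any, lies in $\{s>1\}$. Suppose also that the potentials of the Lagrangians on the last side exceed $I(u)$ at all their points in $\{s\le1\}$. Put
$$E(u)=I(u)-\ell(w)-\act(y).$$
Then all corners lie in $\{s>1\}$, and:
\begin{enumerate}
\item the area of $u$ in $\{s>1\}$ is at most $E(u)$; hence $E(u)\ge0$, with strict inequality if $u$ is not constant;
\item a connected subset of $\{s\circ u\le3/4\}$ which meets the last side avoids the first side, and its area is at most $E(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A corner between the first and last sides has action at most $I(u)$, by \eqref{stokes} or by definition, so it lies in $\{s>1\}$. The other corners lie on the middle side.

Choose $s_0\in(3/4,1)$ which is a regular value of $s\circ u$ and of its restriction to the boundary. The level set consists of finitely many circles and arcs. Suppose that a component of $\{s\circ u\le s_0\}$ meets both the first and the last side. It separates the inputs from the output. The component of $\{s\circ u>s_0\}$ containing the inputs then has a frontier arc $\gamma$ joining these two sides.

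Let $\Delta$ be the whole part of the domain on the input side of $\gamma$, and orient $\gamma$ as part of $\partial\Delta$. Along $\gamma$, the function $s\circ u$ increases into $\Delta$. Since $ds\circ J_0=-\lambda$, it follows that $\int_\gamma u^*\lambda<0$. Let $h$ be the value of the potential at the end of $\gamma$ on the last side. Stokes' formula gives
$$0\le\op{area}(u|_\Delta)\le I(u)-h+\int_\gamma u^*\lambda<0,$$
a contradiction.

Let $Z$ be the union of the components of $\{s\circ u\le s_0\}$ which meet the first side. It contains all the boundary punctures and, as just shown, it avoids the last side. Since $\alpha$ vanishes on $\bC$ and $u^*d\alpha\ge0$ on $Z$,
$$\op{area}(u|_Z)=s_0\int_{\partial Z\cap\{s\circ u=s_0\}}u^*\alpha\ \ge\ s_0\,\ell(w).$$
Interior punctures only add positive terms here. By \eqref{stokes}, the complement of $Z$ has area at most $I(u)-\act(y)-s_0\ell(w)$. It contains the sets in (1) and (2). Now let $s_0\to1$.
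\end{proof}

\begin{rem}\label{range}
The proof also applies, with arbitrarily small errors, to the two pieces into which a sufficiently short arc from the first side to the last cuts $u$. So a sequence of such polygons can break only at intersection points allowed by the inequality $E\ge0$ for both pieces. Other intersection points do not enter the compactness argument, and they need not be transverse.
\end{rem}

Put $\act(wy)=\ell(w)+\act(y)$. The complex $M(K,L)$ has a basis of maps $[x,wy]$, which send the generator $x$ to $wy$ and all other generators to zero. Here $w$ runs from the component of $x$ to that of $y$. We set
$$\act[x,wy]=\act(wy)-\act(x),$$
and write $M^{<T}(K,L)$ for the span of the basis elements of action less than $T$. Wherever Lemma \ref{estimate} applies, the differentials strictly lower action, $\Phi$ does not raise it, and the continuation maps and homotopies raise it by at most their cost. The hypothesis on potentials is vacuous for Lagrangians in $\{s>1\}$.

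\section{The wrapping construction}\label{s:geometry}

\begin{dfn}
A closed exact Lagrangian $L\subset\{s>3\}$ is \emph{prepared} if it is transverse to $\bC$, if near each $v\in L\cap\bD$ it is a plane $\{p=p_v\}$ with $p_v\ne0$, and if the numbers $c_v=h_L(v)$ are pairwise distinct.
\end{dfn}

\begin{lemma}\label{prepare}
A closed exact Lagrangian in $\widehat W$ transverse to $\bD$ is isotopic to a prepared one, through exact Lagrangians transverse to $\bD$.
\end{lemma}

\begin{proof}
The skeleton of $W^{sc}$ is a finite union of cells of dimension less than $n$. After a small Hamiltonian perturbation, $L$ misses this skeleton and the points $\bC\cap\bD$, and is transverse to $\bC$. The positive Liouville flow preserves $\bC$ and $\bD$, and it takes $L$ into $\{s>3\}$.

Near $v$, the Lagrangian is a graph $p=\nabla f(q)$. A $C^1$-small change of $f$, supported near $0$, makes $f$ affine near $0$. Adding small bump functions, constant near $0$, separates the values $c_v$.
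\end{proof}

Fix a prepared $L$. Let $K$ be either a cocore, or a closed exact Lagrangian in $\{s>3\}$ which is transverse to $\bC$ and $L$ and satisfies
\begin{equation}\label{G2}
\act(x')-\act(x)\ne\ell(w)\quad\text{for all words $w$ and all $x\ne x'$ in }\bC\cap K.
\end{equation}
Word lengths form a discrete set, so a small perturbation of $K$ achieves \eqref{G2}. For a cocore it is vacuous. Fix $B$ with $|h_K|,|h_L|<B$. We then choose, in this order:
\begin{itemize}
\item any $T>3B$ which is not of the form $\ell(w)-\act(x)$ with $x\in\bC\cap K$;
\item $Q>T+4B+1$ which is not the length of a chord;
\item a sufficiently small $\epsilon>0$;
\item a sufficiently small $\delta\in(0,\epsilon^2)$.
\end{itemize}
Constants in $O(\cdot)$ are independent of $\epsilon$ and $\delta$.

Take a smooth function $\bar\tau\colon\R\to[0,Q]$ which equals $Q$ on $(-\infty,0]$, has negative derivative on $(0,1)$, vanishes on $[1,\infty)$, and is convex where $\bar\tau\le1$. Put
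$$\tau(s)=\bar\tau\Big(\frac{s-1}\delta\Big),\qquad H(s)=\int_s^\infty\tau,\qquad G=H+s\tau.$$
Since $G'=s\tau'$, we have $\tau\le G\le(1+\delta)\tau$. Define
$$\phi\colon X\to X,\qquad\phi(s,y)=(s,\varphi^{-\tau(s)}(y)).$$
This map is the identity on $\{s\ge1+\delta\}$, and $\phi^*\lambda=\lambda-dG$. Consider the embedded exact Lagrangians
$$L^t=\phi(\psi_t(L)),\qquad\epsilon\le t\le1,$$
with potentials $t\,h_L+G$. Note that $L^1=L$. We write $L'=L^\epsilon$.

\begin{lemma}\label{cost}
The isotopy $L^t$ has cost less than $B$. The potential of $L^t$ exceeds $Q-B$ on $L^t\cap\{s\le1\}$.
\end{lemma}

\begin{proof}
The form $\lambda$ vanishes on the Liouville field, so it pulls back to the trace of the isotopy as
$$-t\,dh_L-dG=-d(t\,h_L+G)+h_L\,dt.$$
This gives the first claim. The second holds because $G\ge Q$ on $\{s\le1\}$.
\end{proof}

By \eqref{model}, for small $\epsilon$ the part of $\psi_\epsilon(L)$ in $\{s\ge1/4\}$ consists of one \emph{sheet} for each $v\in L\cap\bD$. If $v\in D_\sigma$, its sheet is the graph
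\begin{equation}\label{sheet}
\{p=\epsilon^2\nabla f(q),\ |q|\le4\}\subset U_\sigma,\quad\text{with potential }\epsilon c_v+\epsilon^2(f+q\cdot\nabla f),
\end{equation}
where $f=p_v\cdot q$. The appendix needs other functions $f$, so in the next lemma $f$ ranges over a compact family of smooth functions, fixed before $\epsilon$ is chosen. We regard $H$ also as a function of $q$, through $s=1/|q|$.

\begin{lemma}\label{generators}
Let $\Gamma$ be the sheet \eqref{sheet}. The points of $\bC\cap\phi(\Gamma)$ in $\{s>1\}$ are the following.
\begin{enumerate}
\item For each chord $a$ ending on $S_\sigma$ with $\ell(a)<Q$, one transverse point $\hat a_v$. It lies on the core where $a$ starts, and its action is $\ell(a)+\epsilon c_v+O(\epsilon^2)$.
\item The \emph{short points}: the points $(q,0)\in C_\sigma$ where $q$ is a critical point of $F=\epsilon^2f+H$ in the unit disc. Their action is $\epsilon c_v+F(q)=\epsilon c_v+O(\epsilon^2)$.
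\end{enumerate}
If $f$ is affine and nonconstant, or has positive definite Hessian, there is exactly one short point $e_v$, and it is transverse.

The set $K\cap\phi(\Gamma)$ consists of one transverse point $z_{x,v}$ for each $x\in C_\sigma\cap K$, of action $-\act(x)+\epsilon c_v+O(\epsilon^2)$.
\end{lemma}

\begin{proof}
A point of $\bC\cap\phi(\Gamma)$ at a level $s\in(1,2]$ corresponds to a Reeb trajectory of length $\tau(s)$ from $\bS$ to the slice $\Lambda_s\subset Y$ of $\Gamma$ at that level. These slices are $O(\epsilon^2)$-close to $S_\sigma$ in $C^\infty$, jointly in $s$. Apply the implicit function theorem at the nondegenerate chords. It shows that a trajectory of length at most $Q$ from $\bS$ to $\Lambda_s$ either has length $O(\epsilon^2)$ and stays in $U_\sigma$, or is the unique one near a chord $a$ as in (1).

In the second case, its length $\ell_a(s)$ is $O(\epsilon^2)$-close to the constant $\ell(a)$ in $C^1$. Where $\tau$ is near $\ell(a)$, its derivative is bounded away from zero, uniformly in $\delta$. So the equation $\tau(s)=\ell_a(s)$ has exactly one solution, and this solution is transverse.

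For trajectories staying in $U_\sigma$, and at all levels $s\ge2$, formula \eqref{model} gives $\phi(q,p)=(q,p+\nabla H)$. These intersections are therefore the critical points of $F$. The actions follow from \eqref{sheet} and from $G=H+q\cdot\nabla H=\tau+O(\delta)$.

The radial derivative of $H$ is $s^2\tau(s)$. Where $0<\tau\le1$, convexity of $\tau$ gives $-\tau'\ge\tau/\delta$, so $(s^2\tau)'<0$. Hence $H$ is convex on the disc $\{\tau\le1\}$, and its Hessian there is positive definite wherever $\nabla H\ne0$. On the rest of the unit disc, and on the boundary of $\{\tau\le1\}$, the gradient of $F$ points outwards. For the stated functions $f$ it follows that $F$ has a single critical point, a nondegenerate minimum.

Finally, $K$ lies in $\{s>3\}$. There $\phi$ is the identity and $\Gamma$ is $C^1$-close to $C_\sigma$, which is transverse to $K$.
\end{proof}

\section{The morphism complex of the wrapped Lagrangian}\label{s:cancel}

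We use $L'$ only through $CF(K,L')$ and $M^{<T}(K,L')$. The points $y\in\bC\cap L'$ occurring in the latter have action less than $T+B$. By Lemma \ref{cost} they lie in $\{s>1\}$, so they are among the $e_v$ and $\hat a_v$. The generators of $CF(K,L)$ and $CF(K,L')$ have action less than $2B$. Thus all polygons involved in the differentials, in $\Phi$, and in the continuation maps and homotopies satisfy
$$I(u)<T+3B<Q-B.$$
By Lemma \ref{cost}, Lemma \ref{estimate} applies to those with a side on $\bC$. By Remark \ref{range}, the identities of Lemma \ref{package} hold in this action range whatever $\bC\cap L'$ looks like in $\{s\le1\}$. In particular we have a chain map
$$\Phi'\colon CF(K,L')\to M^{<T}(K,L').$$
We need two coefficients, which are computed in Appendix \ref{s:counts}.

\begin{prop}\label{counts}
For $\epsilon$ sufficiently small, and then $\delta$ sufficiently small:
\begin{enumerate}
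\item the coefficient of $[x,e_v]$ in $\Phi'(z_{x,v})$ is $1$;
\item the coefficient of $a\,e_v$ in $\partial\hat a_v$ is $1$ whenever $\ell(a)<T+B$.
\end{enumerate}
\end{prop}

\begin{prop}\label{truncated}
The map $\Phi'$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We show that the cone of $\Phi'$, which is finite dimensional, is acyclic. Give its basis elements the following \emph{labels}:
$$z_{x,v}\mapsto(x,\emptyset,v),\qquad[x,w\hat a_v]\mapsto(x,wa,v),\qquad[x,we_v]\mapsto(x,w,v).$$
By Lemma \ref{generators}, an element with label $(x,w,v)$ has action
$$\ell(w)-\act(x)+\epsilon c_v+O(\epsilon^2).$$
For small $\epsilon$, the labels that occur are therefore exactly the composable triples with $\ell(w)-\act(x)<T$. Each occurs twice. It labels $[x,we_v]$, and it also labels $z_{x,v}$ if $w$ is empty, or $[x,w'\hat a_v]$ if $w=w'a$.

Call the pair $(\ell(w)-\act(x),c_v)$ the \emph{height} of the label, and order heights lexicographically. For small $\epsilon$, greater height implies greater action, so height filters the cone. We claim that a term of the differential which preserves the height also preserves the label. There are three kinds of terms.
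\begin{itemize}
\item Terms coming from the differential of $\A$ or of $P_K$ strictly lower $\ell(w)-\act(x)$.
\item Terms coming from $\partial e_v$ or $\partial\hat a_v$ keep $x$. At the end of the word in the label, they replace the empty word or the chord $a$ by some word. If the height is preserved, then $v$ is unchanged and the new word has the same length as the one it replaces. By \eqref{G1} they are equal.
\item A term from $z_{x,v}$ to an element with label $(x',w,v')$ preserves the height only if $v'=v$ and $\act(x')-\act(x)=\ell(w)$. By \eqref{G2} this forces $x'=x$, and then $w$ is empty.
\end{itemize}
So the associated graded complex is a direct sum of two-dimensional complexes, one for each label. By Proposition \ref{counts} each of them has nonzero differential, and is therefore acyclic.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\begin{prop}\label{qiso}
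For $K$ and $L$ as in Section \ref{s:geometry}, the map $\Phi\colon CF(K,L)\to M(K,L)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Given $m\in M(K,L)$, choose $T$ so large that $m\in M^{<T-B}(K,L)$, and construct $L'$. This is possible because $B$ does not depend on $T$. By Lemma \ref{cost}, the isotopy $L^t$ and its reverse give a diagram
$$\begin{array}{ccccc}
CF(K,L)&\xrightarrow{\ \Psi\ }&CF(K,L')&\xrightarrow{\ \Psi'\ }&CF(K,L)\\[3pt]
\big\downarrow\,\Phi&&\big\downarrow\,\Phi'&&\big\downarrow\,\Phi\\[3pt]
M^{<T-B}(K,L)&\xrightarrow{\ \Psi\ }&M^{<T}(K,L')&\xrightarrow{\ \Psi'\ }&M(K,L).
\end{array}$$
On cohomology it commutes, the top composite is the identity, and the bottom composite is induced by the inclusion. The middle vertical map is a quasi-isomorphism by Proposition \ref{truncated}.

If $m$ is a cycle, then $[\Psi m]=[\Phi'z']$ for some cycle $z'$, so $[m]=[\Phi\Psi'z']$. Hence $\Phi$ is surjective on cohomology. If $z$ is a cycle with $\Phi z=dm$, then $[\Phi'\Psi z]=[d\Psi m]=0$. So $[\Psi z]=0$, and $[z]=[\Psi'\Psi z]=0$. Hence $\Phi$ is injective on cohomology.
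\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace each $L$ by a prepared Lagrangian as in Lemma \ref{prepare}. This changes neither Floer cohomology nor the number and signs of the intersections with each cocore. Proposition \ref{qiso} with $K=D_\sigma$ gives a $\kk$-linear quasi-isomorphism
$$V_L:=\bigoplus_\sigma CF(D_\sigma,L)\longrightarrow\bigoplus_\sigma\sigma P_L=P_L.$$
By Lemma \ref{transfer}, $V_L$ carries a dg $\A$-module structure for which it is isomorphic to $P_L$ in the derived category. Since $\sigma V_L=CF(D_\sigma,L)$, statements (1) and (2) hold.

Given prepared $L_0$ and $L_1$, let $K$ be a small Hamiltonian perturbation of $L_0$ which is transverse to $L_1$ and satisfies \eqref{G2}. By Lemma \ref{package}, $P_K$ is homotopy equivalent to $P_{L_0}$. Remark \ref{foundations}(b), Proposition \ref{qiso} and \eqref{rhom} now give
$$HF^*(L_0,L_1)\cong H^*CF(K,L_1)\cong H^*M(K,L_1)\cong H^*\op{Rhom}_\A(V_{L_0},V_{L_1}),$$
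which is (3).
\end{proof}

\appendix

\section{Two counts of holomorphic discs}\label{s:counts}

We prove Proposition \ref{counts} by deforming one sheet until the disc can be written down. The same linear lemma gives regularity in both cases.

\begin{lemma}\label{linear}
In $(\R^{2m},dq\wedge dp)$ let $\Pi_1=\{p=0\}$, let $\Pi_2$ be a Lagrangian subspace transverse to $\Pi_1$, and let $\Pi_3=\{p=\eta q\}$. Suppose that $\eta>0$ is sufficiently small, depending on $\Pi_2$. Consider maps $\zeta$ from the triangle to $\R^{2m}$ which decay at the corners and take the sides, in counterclockwise order, to $\Pi_1,\Pi_2,\Pi_3$. For any domain-dependent compatible complex structure, the operator $\zeta\mapsto(d\zeta)^{0,1}$ is bijective.
\end{lemma}

\begin{proof}
The radial primitive of the symplectic form vanishes on the $\Pi_j$. So an element of the kernel has zero area, and it vanishes. It remains to see that the index is zero. Write $\Pi_2=\{q=Ap\}$ and deform $A$ linearly to $0$. The three subspaces stay pairwise transverse because $\eta$ is small. Deform also the complex structure to the standard one. The operator becomes a sum of $m$ copies of the planar operator for a horizontal line, a vertical line and a line of positive slope. These are the directions of the sides of a Euclidean triangle, in counterclockwise order. The planar operator is thus the linearisation at the Riemann map of that triangle, which has index zero \cite[Section 13]{Se}.
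\end{proof}

\subsection{Deforming a sheet}

Fix $v\in L\cap D_\sigma$, and a cut-off function $\nu(q)$ equal to $1$ for $|q|\le3$ and to $0$ near $|q|=4$. Given a smooth function $f$, add $\nu\cdot(f-p_v\cdot q)$ to the defining functions of all the sheets over $C_\sigma$, and then apply $\phi$. The sheets stay disjoint, so we obtain an embedded exact Lagrangian $L(f)$. Its sheet $v$ is defined by $f$ over $|q|\le3$, and $L(p_v\cdot q)=L'$.

We shall use finitely many paths of functions $f$, all independent of $\epsilon$ and $\delta$. Along them the potential changes by $O(\epsilon^2)$, so Lemmas \ref{estimate} and \ref{generators} continue to apply.

Each coefficient in Proposition \ref{counts} relates two basis elements: of the cone of $\Phi'$ in case (1), and of the form $wy$ in case (2).

\begin{lemma}\label{deform}
Suppose that along a path $L(f_\mu)$ the intersection points defining these two elements persist and stay transverse. Suppose also that no other basis element has action in the closed interval between their actions. Then the coefficient is independent of $\mu$ and of the almost complex structure.
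\end{lemma}

\begin{proof}
Consider the parametrised moduli space, which has dimension one. A broken configuration in its boundary passes through a third basis element, whether it breaks at a corner or at the negative end. By Lemma \ref{estimate} and Remark \ref{range}, the action of that element lies in the forbidden interval. So the moduli space is a compact cobordism between its fibres over the ends of the path.
\end{proof}

The numbers $c_{v'}$ are distinct and word lengths are discrete. So for small $\epsilon$, Lemma \ref{generators} shows that elements belonging to other sheets never have action in this interval. For the sheet $v$ itself we use \eqref{G2} and \eqref{G1}. They leave as possible third elements only $[x,y]$ in case (1) and $a\,y$ in case (2), where $y$ is an additional short point.

\subsection{The triangle}

\begin{proof}[Proof of Proposition \ref{counts}(1)]
Write $x=(q_x,0)$ and take
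$$f_\mu=(1-\mu)\,p_v\cdot q+\mu\,|q-q_x|^2,\qquad0\le\mu\le1.$$
By Lemma \ref{generators} the sheet has a single short point throughout, so Lemma \ref{deform} applies. At $\mu=1$ the points $x$, $z_{x,v}$ and $e_v$ coincide. By \eqref{stokes}, a triangle with these corners has zero area, so it is constant. The tangent spaces to its sides are $\{p=0\}$, $T_xK$ and $\{p=2\epsilon^2q\}$. By Lemma \ref{linear} it is regular and rigid.
\end{proof}

\subsection{The strip}

\begin{proof}[Proof of Proposition \ref{counts}(2)]
Let $(\theta_0,0)\in S_\sigma$ be the end point of $a$. Write $q=\rho\theta$ with $|\theta|=1$, and put
$$g(\theta)=2-\theta\cdot\theta_0,\qquad f_0=2-q\cdot\theta_0,\qquad f_1=g(\theta)/\rho\quad\text{for }\rho\ge1/3.$$
Extend $f_1$ smoothly over $\rho\le1/3$, with values at least $2$ there.

\emph{Step 1: the coefficient may be computed for $L(f_1)$.} Since $n\ge2$, we can join $p_v\cdot q$ to $f_0$ through nonconstant affine functions. There is a single short point along this path, so Lemma \ref{deform} applies.

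Next take $f_\mu=(1-\mu)f_0+\mu f_1$. On each sphere of radius $\rho\ge1/3$, this function is a constant minus a positive multiple of $\theta\cdot\theta_0$. So short points with $\rho\ge1/3$ lie on the rays through $\pm\theta_0$. Along the ray through $\theta_0$,
$$f_\mu=(1-\mu)(2-\rho)+\mu/\rho$$
is convex and strictly decreasing. Hence this ray carries exactly one short point $e$ with $\rho\ge1/3$. It is a nondegenerate minimum of $\epsilon^2f_\mu+H$, it lies in the collar $1<s<1+\delta$, and $f_\mu(e)=1+O(\delta)$. At every other short point $f_\mu\ge5/3$. The action of such a point therefore exceeds $\act(e)$ by at least $\frac23\epsilon^2-O(\delta)$.

Over the ray through $\theta_0$, the vector $\nabla f_\mu$ is a negative multiple of $\theta_0$, equal to $-\theta_0$ at $\rho=1$. So in the collar the prolongation of the chord $a$ reaches the sheet, after the additional time $\epsilon^2+O(\delta)$. Thus both $\hat a_v$ and $e$ are images under $\phi$ of points over this ray, at distance $O(\delta)$ from each other, and $\tau(\hat a_v)-\tau(e)=\ell(a)+O(\delta)$. Consequently
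\begin{equation}\label{small}
\act(\hat a_v)-\act(a\,e)=O(\delta).
\end{equation}
For $\delta$ much smaller than $\epsilon^2$, Lemma \ref{deform} applies again.

The function $f_1$ is homogeneous of degree $-1$ for $\rho\ge1/3$. By \eqref{sheet}, the potential of its sheet is constant on $\{1/3\le s\le3\}$. There the sheet is a cylinder over a Legendrian sphere $S'\subset Y$. We take an almost complex structure which is independent of the domain and of $\delta$, and equal to $J_0$ on $\{s\le3\}$. Let $u$ be a strip for $L(f_1)$ with input $\hat a_v$, word $a$ and output $e$.

\emph{Step 2: the last side of $u$ stays on the wrapped sheet $v$, in $\{s>1/2\}$.} Otherwise it passes through a point at level $1/2$. Take a ball of small fixed radius around that point, contained in $\{s<3/4\}$, and consider the corresponding component of its preimage. By Lemma \ref{estimate}(2) and \eqref{small}, this component avoids the first side and has area $O(\delta)$. By the monotonicity lemma with Lagrangian boundary \cite{Si}, its area is at least a positive constant depending only on the radius, on $J_0$ and on $L(f_1)\cap\{s\le1\}$. None of these depends on $\delta$, so we have a contradiction for small $\delta$.

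\emph{Step 3: there is exactly one such strip.} Let $\beta=b(s)\alpha$, where $b$ is smooth and nondecreasing, $b=1$ for $s\le3/2$, and $b=s/2$ for $s\ge5/2$. This form extends over $\bD$ as $\lambda/2$. It vanishes on $\bC$, and $d\beta$ is nonnegative on complex lines. On the part of the wrapped sheet in $\{s>1/2\}$ it is exact, with a primitive equal to $-\tau$ for $s\le3$.

We have $\tau(e)=\epsilon^2$ and $\tau(\hat a_v)=\ell(a)+\epsilon^2$. So the boundary terms in Stokes' formula for $\beta$ add up to
$$\tau(\hat a_v)-\tau(e)-\ell(a)=0.$$
An interior puncture would make $\int u^*d\beta$ negative. Hence there is none, and $u^*d\beta=0$. It follows that $u$ stays in $\{s\le5/2\}$ and is tangent to the planes spanned by $\partial_s$ and $R$. So $u$ factors through the holomorphic leaf
$$t+ir\longmapsto(e^t,\varphi^r(a(0))),\qquad t+ir\in\mathbb C.$$
In these coordinates the two arcs of the first side lie on the lines $r=0$ and $r=\ell(a)$. The last side lies on the curve $r=\ell(a)+\epsilon^2-\tau(e^t)$. By the argument principle, $u$ has degree one over the region
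$$\Omega=\{0\le r\le\ell(a),\ r\ge\ell(a)+\epsilon^2-\tau(e^t)\}$$
and degree zero elsewhere; see Figure \ref{fig}. Thus $u$ is the Riemann map onto $\Omega$. Conversely, this Riemann map is a strip of the required kind.

\begin{figure}[ht]
\begin{tikzpicture}
\fill[gray!20] (-4,0) -- (0,0) -- (0.6,1.2) -- (-4,1.2) -- cycle;
\draw (-4,0) -- (3,0) node[right] {$\bC$};
\draw (-4,1.2) -- (3,1.2) node[right] {$\bC$};
\draw[thick,rounded corners=6pt] (-4,-0.7) -- (-0.35,-0.7) -- (0.85,1.7) -- (3,1.7) node[right] {$L(f_1)$};
\fill (0,0) circle (1.5pt) node[below right] {$\hat a_v$};
\fill (0.6,1.2) circle (1.5pt) node[below right] {$e$};
\draw[->] (-4.2,0) -- (-4.2,1.2) node[midway,left] {$a$};
\node at (-1.8,0.6) {$\Omega$};
\end{tikzpicture}
\caption{The strip from $\hat a_v$ to $a\,e$ in its leaf. The horizontal coordinate is $t=\log s$ and the vertical one is the Reeb time $r$.}
\label{fig}
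\end{figure}

\emph{Step 4: this strip is regular and rigid.} Modulo translation, its domain is a disc with three boundary punctures. The linearised operator preserves the tangent bundle of the leaf. The two corners of $\Omega$ are convex, so $du$ identifies the restricted operator with the Cauchy-Riemann operator on vector fields of the disc which are tangent to the boundary and vanish at three boundary points. This operator is bijective.

The quotient bundle is $u^*\ker\alpha$. The linearised Reeb flow identifies its fibres with the contact plane $\theta_0^\perp\times\theta_0^\perp$ at the end point of $a$. The projection to a local space of leaves is holomorphic for a domain-dependent complex structure, and it maps $u$ to a point. So the quotient operator has the form $\zeta\mapsto(d\zeta)^{0,1}$, with constant boundary conditions.

Counterclockwise from $e$, these conditions are as follows. The first is the tangent space $\{p=0\}$ of $\bS$ at the end of $a$. The second is the transported tangent space of $\bS$ at the start of $a$, which is transverse to the first by nondegeneracy. The third is the tangent space at $\theta_0$ of
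$$\varphi^{-\epsilon^2}(S')=\big\{q=\theta,\ p=\epsilon^2\big((1-g)\theta+\nabla g\big)\big\},$$
where $\nabla g$ is the gradient on the sphere. This tangent space is $\{p=\epsilon^2q\}$. By Lemma \ref{linear} the quotient operator is bijective, and hence so is the full operator. The count is therefore $1$.
\end{proof}

\end{document}
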